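\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\dot B}
\newcommand{\BB}{\mathbb B}
\newcommand{\X}{\mathbb X}
\newcommand{\Lt}{\widetilde L}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{A short proof of the uniform estimates and relaxation limits\\ for the damped one-velocity Baer--Nunziato system}
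\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crin-Barat, Shou and Tan proved that the damped one-velocity Baer--Nunziato system is globally well-posed near equilibrium in critical Besov spaces, uniformly in its relaxation parameters $\eps\le\tau$. They also obtained convergence rates toward the Kapila system and a two-phase porous media system. We give a short proof of these results. It rests on one linear estimate, derived from a Lyapunov functional that has the same form at every frequency and gives the velocity the weight $\tau|\xi|$. This estimate yields both the uniform bounds and the pressure-relaxation limit, whose rate improves from $\sqrt{\eps\tau}$ to $\eps$. No spectral analysis or hybrid Besov space is needed, and the effective flux plays no part in closing the estimates. A short supplement treats the case $\eps>\tau$.
\end{abstract}

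\noindent\textbf{\textit{2020 Mathematics Subject Classification---}} 35Q35; 35B40; 76N10; 76T17

\section{Introduction}

\subsection{Models and motivations}

A mixture of two compressible fluids that share one velocity, keep separate pressures and are slowed by friction is described by the following system of Baer--Nunziato type (cf.\ \cite{BN,BH}), posed on $\R_+\times\R^d$:
\begin{equation}\tag{BN}\label{BN}
\left\{\begin{aligned}
&\partial_t\alpha_++u\cdot\nabla\alpha_+=\alpha_+\alpha_-\,q/\eps,\\
&\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P+\rho u/\tau=0.
\end{aligned}\right.
\end{equation}
Here $\alpha_\pm$ are the volume fractions, with $\alpha_++\alpha_-=1$, $\rho_\pm$ are the densities, and
\[
\rho=\alpha_+\rho_++\alpha_-\rho_-,\qquad P=\alpha_+P_+(\rho_+)+\alpha_-P_-(\rho_-),\qquad q=P_+(\rho_+)-P_-(\rho_-).
\]
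The pressure laws are $P_\pm(r)=A_\pm r^{\gamma_\pm}$ with $A_\pm>0$ and $1\le\gamma_-<\gamma_+$. We work near a state at rest with
\[
0<\bar\alpha_\pm<1,\qquad \bar\alpha_++\bar\alpha_-=1,\qquad\bar\rho_\pm>0,\qquad P_+(\bar\rho_+)=P_-(\bar\rho_-)=:\bar P .
\]

Letting $\eps\to0$ leads formally to the Kapila system \cite{Kap}
\begin{equation}\tag{K}\label{K}
\left\{\begin{aligned}
&\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P+\rho u/\tau=0,\\
&P=P_+(\rho_+)=P_-(\rho_-).
\end{aligned}\right.
\end{equation}
After the diffusive rescaling
\begin{equation}\label{scaling}
(\beta_\pm,\varrho_\pm,v)(s,x):=(\alpha_\pm,\rho_\pm,u/\tau)(s/\tau,x),
\end{equation}
letting $\tau\to0$ leads in turn to the porous media system
\begin{equation}\tag{PM}\label{PM}
\left\{\begin{aligned}
&\partial_s(\beta_\pm\varrho_\pm)+\dv(\beta_\pm\varrho_\pm v)=0,\\
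&\varrho v=-\nabla\Pi,\qquad \Pi=P_+(\varrho_+)=P_-(\varrho_-),
\end{aligned}\right.
\end{equation}
where $\beta_++\beta_-=1$ and $\varrho=\beta_+\varrho_++\beta_-\varrho_-$.

For a single fluid, the diffusive limit was justified in \cite{CG,XW}, and Crin-Barat and Danchin \cite{CD} obtained a rate in critical spaces by treating low and high frequencies with different methods. See \cite{Dan} for a survey and \cite{CPSZ} for a recent development. For two fluids, Burtea, Crin-Barat and Tan \cite{BCT} studied the limit $\eps\to0$ at fixed $\tau$. Estimates uniform in both parameters, with rates for both limits, are due to Crin-Barat, Shou and Tan \cite{CST}. More recently, Burtea, Crin-Barat and Gonin-Joubert justified the pressure relaxation without friction, locally in time and in Sobolev spaces, for general pressure laws in one dimension \cite{BCG1} and for a model with temperatures \cite{BCG2}. We know of no proof of the global uniform results other than that of \cite{CST}.

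\emph{The purpose of this paper is to give a simpler proof of the uniform well-posedness theorem and of the two relaxation limits of \cite{CST}.} The only outside results used are textbook facts on Besov spaces and on the local theory of symmetric hyperbolic systems.

\subsection{Outline of the paper}

Section \ref{s:results} lists the theorems, and Section \ref{s:strategy} introduces the unknowns and explains the method. Section \ref{s:tools} collects the tools. The linear estimate is proved in Section \ref{s:linear}. It is applied to the Cauchy problems in Section \ref{s:gwp} and to the relaxation limits in Section \ref{s:limits}. Section \ref{s:compl} contains two complements on which the proofs do not depend.

\medskip
\noindent\textbf{Notations.} The constants $C$, $\kappa>0$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $d$, the pressure laws and the equilibrium. We write $L^r_T(E)=L^r(0,T;E)$ and omit $T$ when $T=\infty$. With $\B^\sigma=\B^\sigma_{2,1}(\R^d)$, we set
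\[
n:=\frac d2,\qquad \BB^\sigma:=\B^\sigma\cap\B^{\sigma+1},\qquad \X:=\B^{n-1}\cap\B^{n+1}=\BB^{n-1}\cap\BB^n .
\]

\subsection{Main results}\label{s:results}

The statements are numbered as in \cite{CST}. In all of them, $c_0>0$ is a small constant independent of $\eps$ and $\tau$.

\begin{theorem}\label{thmBN}
Let $d\ge2$ and $0<\eps\le\tau\le1$. Suppose that
\begin{equation}\label{small}
\cX_0:=\|(\alpha_{\pm,0}-\bar\alpha_\pm,\rho_{\pm,0}-\bar\rho_\pm,u_0)\|_{\X}\le c_0 .
\end{equation}
Then \eqref{BN} has a unique global solution with these data such that $(\alpha_\pm-\bar\alpha_\pm,\rho_\pm-\bar\rho_\pm,u)\in\mathcal C_b(\R_+;\X)$. It satisfies
\begin{equation}\label{uniform}
\begin{aligned}
&\|(\alpha_\pm-\bar\alpha_\pm,\rho_\pm-\bar\rho_\pm,u)\|_{L^\infty(\X)}+\|\partial_t(\alpha_\pm,\rho_\pm,u)\|_{L^1(\B^n)}
+\frac1\eps\|q\|_{L^1(\BB^{n-1})}+\frac1{\sqrt\eps}\|q\|_{L^2(\X)}\\
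&\quad+\tau\|(P-\bar P,q)\|_{L^1(\B^{n+1})}+\sqrt\tau\|P-\bar P\|_{L^2(\BB^n)}+\|u\|_{L^1(\BB^n)}+\frac1{\sqrt\tau}\|u\|_{L^2(\X)}\\
&\quad+\Big\|\frac{\rho u}\tau+\nabla P\Big\|_{L^1(\BB^{n-1})}\le C\cX_0 .
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{thmK}
Let $d\ge2$ and $0<\tau\le1$. For data satisfying \eqref{small} and $P_+(\rho_{+,0})=P_-(\rho_{-,0})$, the conclusions of Theorem \ref{thmBN} hold for \eqref{K}, with the terms in $q$ omitted.
\end{theorem}

\begin{theorem}\label{thmPM}
Let $d\ge2$, $P_+(\varrho_{+,0})=P_-(\varrho_{-,0})$ and $\cX_0:=\|(\beta_{\pm,0}-\bar\alpha_\pm,\varrho_{\pm,0}-\bar\rho_\pm)\|_\X\le c_0$. Then \eqref{PM} has a unique global solution with these data such that $(\beta_\pm-\bar\alpha_\pm,\varrho_\pm-\bar\rho_\pm)\in\mathcal C_b(\R_+;\X)$. It satisfies
\begin{equation}\label{uniformPM}
\|(\beta_\pm-\bar\alpha_\pm,\varrho_\pm-\bar\rho_\pm)\|_{L^\infty(\X)}+\|\partial_s(\beta_\pm,\varrho_\pm)\|_{L^1(\B^n)}+\|\varrho_\pm-\bar\rho_\pm\|_{L^1(\B^{n+1}\cap\B^{n+2})}\le C\cX_0 .
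\end{equation}
\end{theorem}

In the next statement, the solutions of \eqref{BN} and \eqref{K} given above carry the superscripts $\eps,\tau$ and $\tau$, and that of \eqref{PM} carries none. The letter $Y$ denotes the mass fraction $\alpha_+\rho_+/\rho$, or $\beta_+\varrho_+/\varrho$.

\begin{theorem}\label{thmLim}
Let $0<\eps\le\tau\le1$.
\begin{itemize}
\item Let $d\ge3$ and $e_1:=\|(q_0^{\eps,\tau},Y_0^{\eps,\tau}-Y_0^\tau,P_0^{\eps,\tau}-P_0^\tau,u_0^{\eps,\tau}-u_0^\tau)\|_{\BB^{n-2}}$. Then
\begin{equation}\label{error1}
\begin{aligned}
&\|(\alpha_\pm^{\eps,\tau}-\alpha_\pm^\tau,\rho_\pm^{\eps,\tau}-\rho_\pm^\tau,u^{\eps,\tau}-u^\tau)\|_{L^\infty(\BB^{n-2})}+\sqrt\tau\|\rho_\pm^{\eps,\tau}-\rho_\pm^\tau\|_{L^2(\B^{n-1})}\\
&\quad+\frac1{\sqrt\tau}\|u^{\eps,\tau}-u^\tau\|_{L^2(\BB^{n-2})}+\|u^{\eps,\tau}-u^\tau\|_{L^1(\B^{n-1})}\le C(e_1+\eps).
\end{aligned}
\end{equation}
In particular, the error is $O(\sqrt{\eps\tau})$ if $e_1\le\sqrt{\eps\tau}$.
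\item Let $d\ge2$ and $e_2:=\|Y_0^\tau-Y_0\|_{\BB^{n-1}}+\|\varrho_{\pm,0}^\tau-\varrho_{\pm,0}\|_{\B^{n-1}}$, where $(\beta^\tau_\pm,\varrho^\tau_\pm,v^\tau)$ is given by \eqref{scaling}. Then
\begin{equation}\label{error2}
\|(\beta_\pm^\tau-\beta_\pm,\varrho_\pm^\tau-\varrho_\pm)\|_{L^\infty(\B^{n-1})}+\|\varrho_\pm^\tau-\varrho_\pm\|_{L^1(\B^{n+1})}+\|v^\tau-v\|_{L^1(\B^n)}\le C(e_2+\tau).
\end{equation}
\end{itemize}
\end{theorem}

The triangle inequality then gives the joint limit.

\begin{corollary}
If $d\ge3$, $e_1\le\sqrt{\eps\tau}$ and $e_2\le\tau$, then the solution of \eqref{BN}, rescaled by \eqref{scaling}, satisfies $\|(\beta_\pm^{\eps,\tau}-\beta_\pm,\varrho_\pm^{\eps,\tau}-\varrho_\pm)\|_{L^\infty(\B^{n-1})}\le C(\sqrt{\eps\tau}+\tau)$.
\end{corollary}

\begin{remark}
Theorems \ref{thmBN}, \ref{thmK} and \ref{thmLim} contain the corresponding theorems of \cite{CST} in full. The auxiliary Theorem \ref{thmPM} differs in one index: the last norm in \eqref{uniformPM} appears in \cite{CST} with $n+3$ in place of $n+2$. That stronger bound is not needed for the limits, and Section \ref{s:index} shows that it is false in general.
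\end{remark}

\subsection{Difficulties and strategies}\label{s:strategy}

We use the unknowns that Burtea, Crin-Barat and Gonin-Joubert introduced for the one-dimensional system without friction \cite[Section 2.1.2]{BCG1}. Let $\bar Y$ be the equilibrium value of $Y$, and put $y:=Y-\bar Y$ and $R_\pm(p):=P_\pm^{-1}(\bar P+p)$. Define $p$, $w$ and $\pi$ by
\begin{equation}\label{unknowns}
\frac1\rho=k(y,p):=\frac{Y}{R_+(p)}+\frac{1-Y}{R_-(p)},\qquad \pi:=P-\bar P,\qquad w:=\pi-p .
\end{equation}
Thus $\bar P+p$ is the pressure that the two partial masses would have in mechanical equilibrium.

\begin{lemma}\label{lemVar}
Near the equilibrium, $(\alpha_+,\rho_+,\rho_-)\mapsto(y,p,w)$ is a smooth change of variables, and
\begin{equation}\label{qw}
q=hw,\qquad\rho_\pm=R_\pm(p)+h_\pm w
\end{equation}
with smooth functions $h>0$ and $h_\pm$. With $D_t=\partial_t+u\cdot\nabla$, System \eqref{BN} becomes
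\begin{equation}\label{re}
\left\{\begin{aligned}
&D_ty=0,\\
&D_tp+a\dv u=0,\\
&D_tw+b\dv u+cw/\eps=0,\\
&D_tu+u/\tau+k\nabla(p+w)=0.
\end{aligned}\right.
\end{equation}
The functions $a(y,p)$, $k(y,p)$, $b(y,p,w)$, $c(y,p,w)$ are smooth, positive, and independent of $\eps$ and $\tau$.
\end{lemma}

\begin{proof}
Let $m_\pm=\alpha_\pm\rho_\pm$ and use $(\alpha_+,m_+,m_-)$ as coordinates. Since $\partial_pk<0$, the map $(m_+,m_-)\mapsto(y,p)$ is a local diffeomorphism. On the surface $\alpha_+=m_+/R_+(p)$ we have $\rho_\pm=R_\pm(p)$, hence $q=w=0$. At the equilibrium,
\[
\partial_{\alpha_+}w=\partial_{\alpha_+}P=-(\gamma_+-\gamma_-)\bar P<0,\qquad \partial_{\alpha_+}q=-(\gamma_+/\bar\alpha_++\gamma_-/\bar\alpha_-)\bar P<0 .
\]
This proves the first assertion and \eqref{qw}.

The mass equations say that $D_ty=0$ and $D_tk=k\dv u$, which gives $a=-k/\partial_pk$. The chain rule applied to $P(\alpha_+,m_+,m_-)$ gives the equation for $w$, with
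\[
b=\gamma_+\alpha_+P_+(\rho_+)+\gamma_-\alpha_-P_-(\rho_-)-a,\qquad c=-\alpha_+\alpha_-h\,\partial_{\alpha_+}P .
\]
At the equilibrium, $a=\bar P(\bar\alpha_+/\gamma_++\bar\alpha_-/\gamma_-)^{-1}$. So $b>0$ there, because a weighted arithmetic mean of $\gamma_+\ne\gamma_-$ exceeds the corresponding harmonic mean.
\end{proof}

We write $\bar a,\bar b,\bar c,\bar k$ for the equilibrium values. We also allow $\eps=0$, \emph{which means that $w\equiv0$ and that the equation and the norms of $w$ are dropped}. In that case \eqref{re} is System \eqref{K}.

The main difficulty is that $y$ does not decay, so neither does $k-\bar k$. Localizing \eqref{re} at frequency $\lambda=2^j$ produces the force $[k,\Dj]\nabla\pi$ in the velocity equation, and the natural bound for its $L^1$ norm in time is of order $1/\tau$. The usual hypocoercive functionals \cite{BZ,Dan} are equivalent to $\|(p,w,u)\|_{L^2}^2$ and feel this force at full strength. In \cite{CST} the problem is solved by diagonalizing the low frequencies with an effective flux and using a Lyapunov functional for the high frequencies. That analysis is then repeated for an iteration scheme, and once more for the difference between \eqref{BN} and \eqref{K}.

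Darcy's law suggests that a force acts on the pressure only after being multiplied by $\tau\lambda$. We build this factor into the functional:
\[
\cL=\int\Big(\frac{p^2}{2a}+\tau u\cdot\nabla p\Big)dx+\frac{M\tau^2\lambda^2}{2}\int\Big(\frac{p^2}a+\frac{w^2}b+\frac{|u|^2}k\Big)dx .
\]
For a large constant $M$, it is coercive and dissipated for \emph{every} $\lambda>0$. The resulting linear estimate applies to \eqref{re} with no source term, and to the difference between \eqref{BN} and \eqref{K} with a source of size $\eps$. The bound on $\rho u/\tau+\nabla P$ is read off afterwards from an ordinary differential equation.

The functional $\cL$ is a first-order, frequency-localized form of the classical energy for damped wave equations, obtained by testing with the solution and its time derivative (see Matsumura \cite{Mat}). From \cite{CST} we keep the function spaces, the use of variable weights in the energy, the $L^2$-in-time treatment of the top regularity, and the comparison with the heat equation in Lemma \ref{lemDarcy}. A first-order rate for the pressure relaxation, with a loss of two derivatives, was obtained locally in time for a related model in \cite{BCG2}.

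\section{Functional framework and tools}\label{s:tools}

Let $f_j=\Dj f$, $j\in\mathbb Z$, be the homogeneous dyadic blocks of \cite[Chapter 2]{BCD}, with spectrum in $\{\frac34 2^j\le|\xi|\le\frac832^j\}$. We abbreviate
\[
\|f\|:=\|f\|_{L^2(\R^d)},\qquad\|f\|_{[r]}:=\|f\|_{L^r(0,T;L^2)} .
\]
For $f\in\mathcal S_h'$, the Besov and Chemin--Lerner norms are
\[
\|f\|_{\B^\sigma}=\sum_j2^{j\sigma}\|f_j\|,\qquad\|f\|_{\Lt^r_T(\B^\sigma)}=\sum_j2^{j\sigma}\|f_j\|_{[r]} .
\]
The latter dominates the norm of $L^r_T(\B^\sigma)$, with equality for $r=1$. Recall that $\B^n\hookrightarrow L^\infty$, $\B^{n-1}\hookrightarrow L^d$ and $\|\nabla f\|_{\B^\sigma}\sim\|f\|_{\B^{\sigma+1}}$. The following product and composition laws are standard; see \cite[Chapter 2]{BCD} and \cite[Chapter 5]{RS}.

\begin{lemma}
If $\sigma_1,\sigma_2\le n$ and $\sigma_1+\sigma_2>0$, then
\begin{equation}\label{prod}
\|fg\|_{\B^{\sigma_1+\sigma_2-n}}\lesssim\|f\|_{\B^{\sigma_1}}\|g\|_{\B^{\sigma_2}} .
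\end{equation}
If $\Phi$ is smooth near $0$ and the vector function $W$ is small in $\B^n$, then $\|\Phi(W)-\Phi(0)\|_{\B^\sigma}\lesssim\|W\|_{\B^\sigma}$ for $\sigma>0$. Both estimates hold in Chemin--Lerner norms, with H\"older's rule for the time exponents.
\end{lemma}

Let $-n<\sigma\le n$ and let $E$ be $\B^\sigma$ or $\BB^\sigma$. By \eqref{prod} and Leibniz' rule, multiplication maps $\BB^n\times E$ into $E$. Hence, by Taylor's formula, if $W$ and $\hat W$ are small in $\BB^n$ then
\begin{equation}\label{comp}
\|\Phi(W)f\|_E\lesssim\|f\|_E,\qquad\|\Phi(W)-\Phi(\hat W)\|_E\lesssim\|W-\hat W\|_E .
\end{equation}
Next comes the usual commutator estimate (cf.\ \cite[Lemma 2.100]{BCD}), in the form we need.

\begin{lemma}\label{lemCom}
If $-n<\sigma\le n$ and $1/r=1/r_1+1/r_2\le1$, then
\[
\sum_j2^{j\sigma}(1+2^j)\|[g,\Dj]f\|_{[r]}\lesssim\|g\|_{\Lt^{r_1}_T(\BB^n)}\|f\|_{\Lt^{r_2}_T(\B^\sigma)} .
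\]
\end{lemma}

\begin{proof}
The part with weight $2^{j\sigma}$ follows from \eqref{prod}. For the other part, Bernstein's inequality gives $\|[g_l,\Dj]f_m\|\lesssim\mu\|g_l\|\|f_m\|$, where
\[
\mu=\begin{cases}2^{l(n+1)-j}&\text{if }|j-m|\le4\quad\text{(by the mean value theorem)},\\ 2^{mn}\mathbf 1_{|l-j|\le2}&\text{if }j>m+4,\\ 2^{jn}\mathbf 1_{|l-m|\le2}&\text{if }j<m-4.\end{cases}
\]
We have $\sum_j2^{j(\sigma+1)}\mu\lesssim2^{l(n+1)+m\sigma}$. Apply H\"older's inequality in time and sum over $l$ and $m$.
\end{proof}

We also use the basic estimates for the transport and heat equations \cite[Chapter 3]{BCD}. Both follow from an $L^2$ estimate of each block, combined for the first with Lemma \ref{lemCom}.

\begin{lemma}\label{lemTH}
Let $-n<\sigma\le n$. If $\partial_ty+v\cdot\nabla y=f$ and $\|v\|_{L^1_T(\BB^n)}\le1$, then
\[
\|y\|_{\Lt^\infty_T(\BB^\sigma)}\lesssim\|y(0)\|_{\BB^\sigma}+\|f\|_{L^1_T(\BB^\sigma)} .
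\]
If $\partial_tp-\bar a\bar k\Delta p=f$, then $\|p\|_{L^\infty_T(\B^\sigma)}+\|p\|_{L^1_T(\B^{\sigma+2})}\lesssim\|p(0)\|_{\B^\sigma}+\|f\|_{L^1_T(\B^\sigma)}$.
\end{lemma}

\begin{lemma}\label{lemODE}
Let $L,D,V,f,g\ge0$ on $[0,T]$, with $L$ absolutely continuous, $\int_0^TV\lesssim1$ and
\[
L'+D\le VL+f\sqrt L+g^2 .
\]
Put $I=\sqrt{L(0)}+\|f\|_{L^1}+\|g\|_{L^2}$. Then $\sup L+\int_0^TD\lesssim I^2$. If $g=0$, then also $\int_{\{L>0\}}D/\sqrt L\lesssim I$.
\end{lemma}

\begin{proof}
The first bound follows from the inequalities of Gr\"onwall and Young. For the second, divide by $\sqrt{L+\nu}$, integrate, and let $\nu\downarrow0$.
\end{proof}

\section{Analysis of the linearized system}\label{s:linear}

Let $T<\infty$ and $0\le\eps\le\tau\le1$ with $\tau>0$. In this section $v,a,b,c,k$ are given functions of $(t,x)$, and $D_t=\partial_t+v\cdot\nabla$. We consider solutions $U=(p,w,u)$ of
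\begin{equation}\label{L}
\left\{\begin{aligned}
&D_tp+a\dv u=F_1,\\
&D_tw+b\dv u+cw/\eps=F_2,\\
&D_tu+u/\tau+k\nabla\pi=F_3+G,\qquad\pi=p+w,
\end{aligned}\right.
\end{equation}
under the assumption that, for a small constant $\eta$,
\begin{equation}\label{H}
\|(a-\bar a,b-\bar b,c-\bar c,k-\bar k)\|_{\Lt^\infty_T(\BB^n)}+\|v\|_{L^1_T(\BB^n)}+\|D_t(a,b,k)\|_{L^1_T(L^\infty)}\le\eta .
\end{equation}
For $\lambda>0$, put $\theta=\theta(\lambda):=\min\{1,\tau\lambda\}$ and
\begin{align*}
N_\lambda(U):={}&(1+\lambda)\big(\|U\|_{[\infty]}+\tau^{-1/2}\|u\|_{[2]}+\eps^{-1/2}\|w\|_{[2]}\big)\\
&+\lambda\big(\sqrt\tau\|\pi\|_{[2]}+\theta\|\pi\|_{[1]}+\|u\|_{[1]}+\tau\|w\|_{[1]}\big)+\eps^{-1}\|w\|_{[1]} .
\end{align*}
With $F=(F_1,F_2,F_3)$, we measure the solution and the data by
\begin{align*}
\cN_\sigma(U)&:=\sum_j2^{j\sigma}N_{2^j}(U_j),\\
\cS_\sigma&:=\|U(0)\|_{\BB^\sigma}+\|F\|_{L^1_T(\BB^\sigma)}+\sqrt\tau\|G\|_{\Lt^2_T(\BB^\sigma)}+\tau\|G\|_{L^1_T(\B^{\sigma+1})} .
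\end{align*}
Since $\tau\lambda\le\theta\,(1+\lambda)$, we have
\begin{equation}\label{piL1}
\tau\|\pi\|_{L^1_T(\B^{n+1})}\le\cN_{n-1}(U)+\cN_n(U).
\end{equation}

\begin{proposition}\label{prop}
Let $d\ge2$. There is $\eta>0$, independent of $T$, $\eps$ and $\tau$, such that under \eqref{H} the solutions of \eqref{L} satisfy the following.
\begin{itemize}
\item[\rm(i)] If $U\in\Lt^\infty_T(\X)$, then $\cN_{n-1}(U)+\cN_n(U)\lesssim\cS_{n-1}+\cS_n$.
\item[\rm(ii)] If $d\ge3$ and $U\in\Lt^\infty_T(\BB^{n-2})$, then $\cN_{n-2}(U)\lesssim\cS_{n-2}$.
\end{itemize}
\end{proposition}

We first estimate a single block and then sum.

\subsection{The estimate at one frequency}

\begin{lemma}\label{lemBlock}
Assume \eqref{H}. Let $U\in W^{1,1}(0,T;L^2)$ solve \eqref{L} and have spectrum in $\{\frac34\lambda\le|\xi|\le\frac83\lambda\}$. Then
\[
N_\lambda(U)\lesssim(1+\lambda)\big(\|U(0)\|+\|F\|_{[1]}+\sqrt\tau\|G\|_{[2]}\big)+\tau\lambda\|G\|_{[1]} .
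\]
\end{lemma}

\begin{proof}
By \eqref{H}, we have $a,b,c,k\sim1$, and $V:=\|\nabla v\|_{L^\infty}+\|D_t(a,b,k)\|_{L^\infty}$ satisfies $\int_0^TV\lesssim1$.

\medskip\noindent\emph{Step 1: The energy.} Since $\frac d{dt}\int f=\int(D_tf+f\dv v)$, the three equations give
\begin{align}
\frac d{dt}\int\frac{p^2}{2a}&=-\int p\dv u+O\big(V\|p\|^2+\|F\|\|p\|\big),\label{Ep}\\
\frac d{dt}\int\frac{w^2}{2b}+\int\frac{cw^2}{b\eps}&=-\int w\dv u+O\big(V\|w\|^2+\|F\|\|w\|\big),\label{Ew}\\
\frac d{dt}\int\frac{|u|^2}{2k}+\int\frac{|u|^2}{k\tau}&=\int\pi\dv u+O\big(V\|u\|^2+\|(F,G)\|\|u\|\big).\label{Eu}
\end{align}
The integrals on the right add up to zero. So $\cE:=\frac12\int(p^2/a+w^2/b+|u|^2/k)\sim\|U\|^2$ obeys
\begin{equation}\label{E}
\cE'+\kappa\big(\|u\|^2/\tau+\|w\|^2/\eps\big)\le C\big(V\cE+\|F\|\|U\|+\|G\|\|u\|\big).
\end{equation}
Apply Young's inequality to the last term. Lemma \ref{lemODE} then bounds the first line of $N_\lambda(U)$:
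\[
\|U\|_{[\infty]}+\tau^{-1/2}\|u\|_{[2]}+\eps^{-1/2}\|w\|_{[2]}\lesssim\|U(0)\|+\|F\|_{[1]}+\sqrt\tau\|G\|_{[2]} .
\]
It remains to bound the second line by a multiple of
\[
\cA:=(1+\tau\lambda)\big(\|U(0)\|+\|F\|_{[1]}\big)+\tau\lambda\|G\|_{[1]} .
\]

\noindent\emph{Step 2: The Lyapunov functional.} As $|D_t\nabla p-\nabla D_tp|\lesssim V|\nabla p|$, an integration by parts gives
\begin{equation}\label{cross}
\begin{aligned}
\tau\frac d{dt}\int u\cdot\nabla p&=\tau\int\big(D_tu\cdot\nabla p-D_tp\,\dv u\big)+O\big(\tau\lambda V\|u\|\|p\|\big)\\
&=\int p\dv u+\tau\int\big(a(\dv u)^2-k\nabla\pi\cdot\nabla p\big)\\
&\quad+\tau\lambda\,O\big(V\|u\|\|p\|+\|F\|\|U\|+\|G\|\|p\|\big).
\end{aligned}
\end{equation}
The term $\int p\dv u$ cancels the one in \eqref{Ep}. Since $\pi=p+w$, the next term is at most
\[
-\kappa\tau\lambda^2\|p\|^2+C\tau\lambda^2\|(w,u)\|^2 .
\]
Because $\eps\le\tau$, the dissipation in \eqref{E}, multiplied by $M\tau^2\lambda^2$, is at least $M\kappa\tau\lambda^2\|(w,u)\|^2$. Hence, for a large fixed $M$,
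\[
\cL:=\int\Big(\frac{p^2}{2a}+\tau u\cdot\nabla p\Big)+M\tau^2\lambda^2\cE\ \sim\ \|p\|^2+\tau^2\lambda^2\|U\|^2,
\]
and \eqref{Ep}, \eqref{E} and \eqref{cross} combine to give
\begin{equation}\label{Lyap}
\cL'+\kappa\tau\lambda^2\|U\|^2\le CV\cL+C\big((1+\tau\lambda)\|F\|+\tau\lambda\|G\|\big)\sqrt\cL .
\end{equation}
Now $\sqrt\cL\lesssim(1+\tau\lambda)\|U\|$ and $\tau\lambda/(1+\tau\lambda)\sim\theta$. The two bounds of Lemma \ref{lemODE} therefore yield
\begin{equation}\label{diss}
\sqrt\tau\lambda\|U\|_{[2]}+\theta\lambda\|U\|_{[1]}\lesssim\cA .
\end{equation}

\noindent\emph{Step 3: The damped components.} Lemma \ref{lemODE}, applied separately to \eqref{Eu} and \eqref{Ew}, gives
\[
\tau^{-1}\|u\|_{[1]}\lesssim\|u(0)\|+\|(F,G)\|_{[1]}+\lambda\|\pi\|_{[1]},\qquad
\eps^{-1}\|w\|_{[1]}\lesssim\|w(0)\|+\|F\|_{[1]}+\lambda\|u\|_{[1]} .
\]
If $\tau\lambda\le1$, multiply the first inequality by $\tau\lambda=\theta$ and use \eqref{diss} to get $\lambda\|u\|_{[1]}\lesssim\cA$. If $\tau\lambda>1$, this bound is already part of \eqref{diss}. The second inequality now gives $\eps^{-1}\|w\|_{[1]}\lesssim\cA$. Finally, $\tau\lambda\|w\|_{[1]}\le(1+\theta\lambda)\|w\|_{[1]}\lesssim\cA$.
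\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Let $\sigma\in\{n-2,n-1,n\}$, with $d\ge3$ if $\sigma=n-2$, so that $-n<\sigma\le n$. Write $\cN_\sigma=\cN_\sigma(U)$. This is finite when $U\in\Lt^\infty_T(\BB^\sigma)$, because $T<\infty$. The block $U_j$ solves \eqref{L} with the sources $\Dj F+\mathcal F^j$ and $\Dj G+\mathcal G^j$, where
\[
\mathcal F^j=[v,\Dj]\cdot\nabla U+\big([a,\Dj]\dv u,\ [b,\Dj]\dv u+\eps^{-1}[c,\Dj]w,\ 0\big),\qquad\mathcal G^j=[k,\Dj]\nabla\pi .
\]
By Lemma \ref{lemCom} and \eqref{H},
\begin{align*}
&\sum_j2^{j\sigma}(1+2^j)\big(\|\mathcal F^j\|_{[1]}+\sqrt\tau\|\mathcal G^j\|_{[2]}\big)\\
&\qquad\lesssim\eta\Big(\|\nabla U\|_{\Lt^\infty_T(\B^\sigma)}+\|(\dv u,w/\eps)\|_{L^1_T(\B^\sigma)}+\sqrt\tau\|\nabla\pi\|_{\Lt^2_T(\B^\sigma)}\Big)\lesssim\eta\,\cN_\sigma .
\end{align*}
Summing Lemma \ref{lemBlock} over $j$, we obtain
\[
\cN_\sigma\lesssim\cS_\sigma+\eta\,\cN_\sigma+\Gamma_\sigma,\qquad\Gamma_\sigma:=\tau\sum_j2^{j(\sigma+1)}\|\mathcal G^j\|_{[1]} .
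\]
If $\sigma\le n-1$, Lemma \ref{lemCom} may be applied to each block $\nabla\pi_m$ with either of the indices $\sigma$ and $\sigma+1$. Taking the better one and using $\tau\min\{1,2^m\}\le\theta(2^m)$, we find
\[
\Gamma_\sigma\lesssim\eta\sum_m2^{m(\sigma+1)}\tau\min\{1,2^m\}\|\pi_m\|_{[1]}\le\eta\,\cN_\sigma .
\]
If $\sigma=n$, Lemma \ref{lemCom} and \eqref{piL1} give $\Gamma_n\lesssim\eta(\cN_{n-1}+\cN_n)$. For small $\eta$ these terms are absorbed, which proves (i) and (ii).\qed

\section{Global well-posedness for the nonlinear problems}\label{s:gwp}

\subsection{The Cauchy problem of Systems \eqref{BN} and \eqref{K}}

We prove Theorems \ref{thmBN} and \ref{thmK} together, by solving \eqref{re} for $0\le\eps\le\tau$. Let $W=(y,U)=(y,p,w,u)$. By \eqref{comp}, $\|W_0\|_\X\sim\cX_0$.

\medskip\noindent\emph{Step 1: Uniform estimate.} Suppose that $W$ solves \eqref{re} on $[0,T]$ and that
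\[
\cX(T):=\|y\|_{\Lt^\infty_T(\X)}+\cN_{n-1}(U)+\cN_n(U)
\]
is below a small fixed constant. The equations give $|D_t(a,b,k)|\lesssim|\dv u|+|w|/\eps$. Together with \eqref{comp}, this shows that the left side of \eqref{H}, with $v=u$, is $O(\cX(T))$. Proposition \ref{prop}(i) with $F=G=0$, and Lemma \ref{lemTH} for $y$, then give
\begin{equation}\label{apriori}
\cX(T)\le C\cX_0 .
\end{equation}

\noindent\emph{Step 2: Global existence.} System \eqref{re} is symmetrized by $\mathrm{diag}(1,1/a,1/b,k^{-1}\mathrm{Id})$. We use the classical local theory of such systems (\cite{Kato}, \cite[Theorems 2.1 and 2.2]{Maj}). For an integer $\ell>n+2$, data in $H^\ell$ with values in a compact subset of the state domain generate a maximal solution in $\mathcal C([0,T^*);H^\ell)\cap\mathcal C^1([0,T^*);H^{\ell-1})$. If this solution stays in a compact subset and its first derivatives stay bounded, then $T^*=\infty$.

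Apply this to $W_0^N=\sum_{|j|\le N}\Dj W_0$, which satisfies $\|W_0^N\|_\X\le\|W_0\|_\X$. By \eqref{re}, the quantity $\partial_tW^N+(0,0,\bar cw^N/\eps,u^N/\tau)$ is the sum of first derivatives of $H^\ell$ functions and of quadratic terms in $L^1\cap H^{\ell-1}$. Both kinds belong to $\X$, so $W^N\in\mathcal C^1([0,T^*);\X)$. Thus $\cX(T)$ is finite and continuous in $T$, with $\cX(0)\lesssim\cX_0$. For small $c_0$, a continuity argument gives \eqref{apriori} for all $T<T^*$, and therefore $T^*=\infty$.

For fixed $\eps$ and $\tau$, the sequences $W^N$, $\nabla W^N$ and $\partial_tW^N$ are bounded in $L^\infty(\B^n)$, hence in $L^\infty$. Along a subsequence, $W^N$ converges locally uniformly and its derivatives converge weakly-$*$. The limit $W\in L^\infty(L^d)$ solves \eqref{re} with datum $W_0$. The blocks converge pointwise, so Fatou's lemma gives \eqref{apriori} for $W$ with $T=\infty$, and shows that each $W_j$ is Lipschitz from $\R_+$ to $L^2$. Since $W\in\Lt^\infty(\X)$, the series $\sum_jW_j$ converges in $\X$ uniformly in time. Hence $W\in\mathcal C_b(\R_+;\X)$.

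\medskip\noindent\emph{Step 3: Uniqueness.} Let another solution, continuous with values in $\X$, agree with $W$ at a time $t_0$. For a short time it stays in the domain of Lemma \ref{lemVar}, and both solutions are bounded and Lipschitz. The symmetrized $L^2$ energy $e(t)$ of their difference, taken with the weight $\exp(-\sqrt{1+|x|^2})$, is then finite and satisfies $e'\le C_{\eps,\tau}e$. So the solutions agree beyond $t_0$, and hence for all time.

\medskip\noindent\emph{Step 4: The remaining bounds.} By \eqref{qw}, \eqref{comp} and \eqref{piL1}, estimate \eqref{apriori} controls every term of \eqref{uniform} except the time derivatives and $\zeta:=\rho u/\tau+\nabla\pi$. From \eqref{re}, \eqref{apriori} and the product laws,
\begin{equation}\label{aux}
\|\partial_t(y,p,w)\|_{L^1(\BB^{n-1})}+\|(\rho u,\rho u\otimes u)\|_{L^1(\BB^n)}+\tau\|\zeta(0)\|_{\BB^{n-1}}\lesssim\cX_0 .
\end{equation}
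The momentum equation says that
\[
\tau\partial_t\zeta+\zeta=\tau\nabla\partial_t\pi-\dv(\rho u\otimes u).
\]
We integrate this equation when $\tau2^j\le1$, and use the definition of $\zeta$ otherwise:
\[
\|\zeta_j\|_{[1]}\lesssim\begin{cases}\tau\|\zeta_j(0)\|+\|\partial_t\pi_j\|_{[1]}+2^j\|(\rho u\otimes u)_j\|_{[1]}&\text{if }\tau2^j\le1,\\[2pt] 2^j\|(\rho u)_j\|_{[1]}+2^j\theta(2^j)\|\pi_j\|_{[1]}&\text{if }\tau2^j>1.\end{cases}
\]
By \eqref{apriori} and \eqref{aux}, summation gives $\|\zeta\|_{L^1(\BB^{n-1})}\lesssim\cX_0$. The bound for $\partial_tu=-u\cdot\nabla u-k\zeta$ follows. The bound for $\partial_t(\alpha_\pm,\rho_\pm)$ follows from \eqref{aux} and the chain rule.\qed

\subsection{The Cauchy problem of System \eqref{PM}}

In the unknowns $(y,p)$, System \eqref{PM} is the case $z=0$ of
\begin{equation}\label{Darcy}
\partial_sy+v\cdot\nabla y=0,\qquad\partial_sp+v\cdot\nabla p+a\dv v=0,\qquad v=-k\nabla p+z .
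\end{equation}
A solution of \eqref{K}, rescaled by \eqref{scaling}, solves \eqref{Darcy} with $z=k\zeta$. In the time variable $s$, the bounds just proved give
\begin{gather}
\|(y,p)\|_{\Lt^\infty(\X)}+\|v\|_{L^1(\BB^n)}+\|(v,\nabla p)\|_{L^1(\B^n)\cap L^2(\B^n)}\lesssim\cX_0,\label{slow}\\
\|z\|_{L^1(\B^n)}\lesssim\tau\cX_0 .\label{z}
\end{gather}
The next lemma, adapted from \cite[Section 5.2]{CST}, yields existence, uniqueness and the convergence rate at once. From now on, $\delta f:=f-\hat f$.

\begin{lemma}\label{lemDarcy}
Let $(y,p,v,z)$ and $(\hat y,\hat p,\hat v,\hat z)$ solve \eqref{Darcy} on $[0,S]$, with $z,\hat z\in L^1_S(\B^n)$. Suppose that the left side of \eqref{slow} and $\|(\hat y,\hat p)\|_{L^\infty_S(\X)}$ are at most a small constant $\eta$. Then, uniformly in $S$,
\begin{align*}
\cD:={}&\|\delta y\|_{L^\infty_S(\BB^{n-1})}+\|\delta p\|_{L^\infty_S(\B^{n-1})}+\|\delta p\|_{L^1_S(\B^{n+1})}+\|\delta v\|_{L^1_S(\B^n)}\\
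\lesssim{}&\|\delta y(0)\|_{\BB^{n-1}}+\|\delta p(0)\|_{\B^{n-1}}+\|\delta z\|_{L^1_S(\B^n)} .
\end{align*}
\end{lemma}

\begin{proof}
The quantity $\cD$ is finite, and $\|\delta p\|_{L^2_S(\B^n)}\le\cD$ by interpolation. Therefore
\begin{equation}\label{pair}
\int_0^S\|(\delta y,\delta p)\|_{\B^n}\|(v,\nabla p)\|_{\B^n}\,ds\lesssim\eta\cD .
\end{equation}
Subtracting the equations gives $\delta v=-\bar k\nabla\delta p+g$, with $g=\delta z-(\hat k-\bar k)\nabla\delta p-\delta k\,\nabla p$, and
\begin{align*}
\partial_s\delta p-\bar a\bar k\Delta\delta p&=-\bar a\dv g-(\hat a-\bar a)\dv\delta v-\delta v\cdot\nabla\hat p-\delta a\dv v-v\cdot\nabla\delta p,\\
\partial_s\delta y+v\cdot\nabla\delta y&=-\delta v\cdot\nabla\hat y .
\end{align*}
By \eqref{prod}, \eqref{comp} and \eqref{pair}, we have $\|g\|_{L^1_S(\B^n)}\lesssim\|\delta z\|_{L^1_S(\B^n)}+\eta\cD$. For the same reasons, the last four terms in the equation for $\delta p$ are $O(\eta\cD)$ in $L^1_S(\B^{n-1})$, and $\delta v\cdot\nabla\hat y$ is $O(\eta\cD)$ in $L^1_S(\BB^{n-1})$. Apply Lemma \ref{lemTH} and absorb $\eta\cD$.
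\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPM}]
Solve \eqref{K} with the data $(\beta_{\pm,0},\varrho_{\pm,0},0)$ and rescale. By Lemma \ref{lemDarcy} and \eqref{z}, as $\tau\to0$ the family $(y^\tau,p^\tau)$ is Cauchy in $\mathcal C_b(\R_+;\B^{n-1})$, and $v^\tau$ is Cauchy in $L^1(\B^n)$. By interpolation with \eqref{slow}, the former also converges in $\mathcal C_b(\R_+;\B^n)$. The limit therefore solves \eqref{Darcy} with $z=0$. It satisfies \eqref{slow} by Fatou's lemma, and so $(y,p)\in\mathcal C_b(\R_+;\X)$ as in Step 2 above.

The equations bound $\partial_s(y,p)$ in $L^1(\B^n)$, and the identity $\nabla\varrho_\pm=-R_\pm'(p)\varrho v$ bounds $\nabla\varrho_\pm$ in $L^1(\BB^n)$. This proves \eqref{uniformPM}. Any other solution that is continuous in $\X$ and agrees with ours at some time stays small for a short while afterwards. Lemma \ref{lemDarcy} then gives uniqueness.
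\end{proof}

\section{Relaxation limits with convergence rates}\label{s:limits}

\subsection{Pressure-relaxation limit: System \eqref{BN} to System \eqref{K}}

We prove \eqref{error1}, assuming as we may that $e_1<\infty$. Let $(y,p,w,u)$ and $(\hat y,\hat p,\hat u)$ be the solutions of \eqref{BN} and \eqref{K}. Since $w=q/h$ and $\delta p=\delta P-w$, the initial value of $(\delta y,\delta p,w,\delta u)$ is $O(e_1)$ in $\BB^{n-2}$. As $d\ge3$, \eqref{prod} shows that multiplication maps
\begin{equation}\label{prod3}
\B^n\times\BB^{n-2}\to\BB^{n-2}\qquad\text{and}\qquad\B^{n-1}\times\BB^{n-1}\to\BB^{n-2}.
\end{equation}

\noindent\emph{Step 1: The pressure gap.} Write the equation for $w$ as
\[
\partial_tw+\bar cw/\eps=-u\cdot\nabla w-b\dv u-(c-\bar c)w/\eps .
\]
By \eqref{apriori} and \eqref{prod3}, the right side lies in $L^\infty(\BB^{n-2})$, and hence so does $w$. Duhamel's formula gives $\|w\|_{L^\infty(\BB^{n-2})}\lesssim e_1+\eps+c_0\|w\|_{L^\infty(\BB^{n-2})}$. Using also \eqref{apriori} and interpolation, we get
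\begin{equation}\label{wsmall}
\|w\|_{L^\infty(\BB^{n-2})}+\|w\|_{L^1(\BB^{n-1})}+\|w\|_{L^2(\B^{n-1})}\lesssim e_1+\eps .
\end{equation}

\noindent\emph{Step 2: The other unknowns.} With $D_t=\partial_t+u\cdot\nabla$, the differences satisfy
\[
\left\{\begin{aligned}
&D_t\delta y=F_0,&&F_0=-\delta u\cdot\nabla\hat y,\\
&D_t\delta p+a\dv\delta u=F_1,&&F_1=-\delta u\cdot\nabla\hat p-\delta a\dv\hat u,\\
&D_t\delta u+\delta u/\tau+k\nabla\delta p=F_3+G,\quad&&F_3=-\delta u\cdot\nabla\hat u-k\nabla w,\qquad G=-\delta k\,\nabla\hat p .
\end{aligned}\right.
\]
The last two equations form the case $\eps=0$ of \eqref{L}, with coefficients already known to satisfy \eqref{H}. For $T<\infty$, let
\[
\cD:=\|\delta y\|_{\Lt^\infty_T(\BB^{n-2})}+\cN_{n-2}(\delta p,\delta u).
\]
This is finite, since by \eqref{re} the functions $\partial_t\delta y$, $\partial_t\delta p$ and $(\partial_t+1/\tau)\delta u$ lie in $L^\infty(\BB^{n-2})$. As $a$ and $k$ depend only on $(y,p)$, \eqref{comp} gives $\|(\delta a,\delta k)\|_{\Lt^\infty_T(\BB^{n-2})}\lesssim\cD$. Hence \eqref{prod3}, \eqref{apriori} and \eqref{piL1} yield
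\begin{align*}
\|(F_0,F_1,F_3)\|_{L^1_T(\BB^{n-2})}&\lesssim\|\delta u\|_{L^1_T(\B^{n-1})}\|(\hat y,\hat p,\hat u)\|_{L^\infty(\BB^n)}+\cD\|\hat u\|_{L^1(\B^{n+1})}+\|w\|_{L^1(\BB^{n-1})}\\
&\lesssim c_0\cD+\eps
\end{align*}
and
\[
\sqrt\tau\|G\|_{\Lt^2_T(\BB^{n-2})}+\tau\|G\|_{L^1_T(\B^{n-1})}\lesssim\cD\big(\sqrt\tau\|\hat p\|_{\Lt^2(\B^{n+1})}+\tau\|\hat p\|_{L^1(\B^{n+1})}\big)\lesssim c_0\cD .
\]
Proposition \ref{prop}(ii) and Lemma \ref{lemTH} give $\cD\lesssim e_1+\eps+c_0\cD$. So $\cD\lesssim e_1+\eps$ for every $T$.

Finally, \eqref{qw} and \eqref{comp} give, at each time,
\[
\|(\delta\alpha_\pm,\delta\rho_\pm)\|_{\BB^{n-2}}\lesssim\|(\delta y,\delta p,w)\|_{\BB^{n-2}},\qquad\|\delta\rho_\pm\|_{\B^{n-1}}\lesssim\|(\delta p,w)\|_{\B^{n-1}} .
\]
Together with \eqref{wsmall} and the bound on $\cD$, this proves \eqref{error1}.

\subsection{Time-relaxation limit: System \eqref{K} to System \eqref{PM}}

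Apply Lemma \ref{lemDarcy} to the rescaled solution $(y,p,v)$ of \eqref{K} and the solution $(\hat y,\hat p,\hat v)$ of \eqref{PM}. By \eqref{comp} and \eqref{z}, the quantity $\cD$ of that lemma is $O(e_2+\tau)$. By \eqref{comp} again, this bounds the first and third terms of \eqref{error2}. For the second term, write
\[
\nabla\delta\varrho_\pm=R_\pm'(\hat p)\nabla\delta p+\big(R_\pm'(p)-R_\pm'(\hat p)\big)\nabla p .
\]
By \eqref{pair}, this is $O(\cD)$ in $L^1(\B^n)$. Theorem \ref{thmLim} is proved.\qed

\section{Two complements}\label{s:compl}

\subsection{The case $\eps>\tau$}

This regime is left open in \cite{CST}. In our proofs of Theorem \ref{thmBN} and of \eqref{error1}, the condition $\eps\le\tau$ enters only in Step 2 of Lemma \ref{lemBlock}, and it can be removed there.

\begin{proposition}
Lemma \ref{lemBlock} also holds for $0<\tau<\eps\le1$. Consequently, Theorem \ref{thmBN} and estimate \eqref{error1} hold for all $\eps,\tau\in(0,1]$.
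\end{proposition}

\begin{proof}
Replace $\cL$ by
\[
\int\Big(\frac{p^2}{2a}+\frac{w^2}{2b}+\tau u\cdot\nabla\pi\Big)+M\tau^2\lambda^2\cE\ \sim\ \|(p,w)\|^2+\tau^2\lambda^2\|U\|^2 .
\]
Compute as in \eqref{cross}, with $\pi$ in place of $p$, using
\begin{equation}\label{eqpi}
D_t\pi+(a+b)\dv u=F_1+F_2-cw/\eps .
\end{equation}
The only new term is $\frac\tau\eps\int cw\dv u$. Since $\tau<\eps$, it is at most $\int\frac{cw^2}{2b\eps}+C\tau\lambda^2\|u\|^2$, and it is absorbed by the dissipation in \eqref{Ew} and \eqref{E}. We obtain \eqref{Lyap} with $\tau\lambda^2\|U\|^2$ replaced by
\[
\tau\lambda^2\|(\pi,u)\|^2+\frac{(1+\tau\lambda)^2}{\eps}\|w\|^2\gtrsim\nu\|U\|^2,\qquad\nu:=\min\Big\{\tau\lambda^2,\frac{(1+\tau\lambda)^2}\eps\Big\}.
\]
If $\nu=\tau\lambda^2$, the proof ends as before. Otherwise Lemma \ref{lemODE} gives $(1+\tau\lambda)\|w\|_{[1]}\lesssim\eps\cA$. This bounds both $L^1$ norms of $w$ in $N_\lambda(U)$, and it allows us to treat $cw/\eps$ as a source in \eqref{eqpi}. Then $(\pi,u)$ solves the case $\eps=0$ of \eqref{L}, with $a+b$ in place of $a$, and Steps 2 and 3 give the remaining bounds.
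\end{proof}

In particular, one may let $\tau\to0$ with $\eps$ fixed. The rescaled solution of \eqref{BN} satisfies \eqref{slow}, and it solves \eqref{Darcy} with $z=k(\zeta-\nabla w)$. In the time variable $s$ we have $\|w\|_{L^2(\X)}\lesssim\sqrt{\eps\tau}$. By Lemma \ref{lemDarcy}, $(y,p,v)$ converges on each interval $[0,S]$ to the solution of \eqref{PM} with the same $(y_0,p_0)$, with $\cD\lesssim\tau+\sqrt{\eps\tau S}$.

\subsection{The last index in Theorem \ref{thmPM}}\label{s:index}

\begin{proposition}
If $\bar\rho_+\ne\bar\rho_-$, then \eqref{uniformPM} fails with $n+3$ in place of $n+2$, whatever the constants $c_0$ and $C$.
\end{proposition}

\begin{proof}
Suppose that it holds. By composition, $p$ is then bounded in $L^1(\B^{n+3})$. Since $\partial_s\varrho=\Delta p$, all small solutions satisfy
\begin{equation}\label{BV}
\sum_{i=1}^{J-1}\|\nabla\varrho(s_{i+1})-\nabla\varrho(s_i)\|_{L^\infty}\le C\qquad\text{whenever }s_1<\dots<s_J .
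\end{equation}
Fix a small nonzero $\chi\in C_c^\infty$ and put $\mu=\|\nabla\chi\|_{L^\infty}$. Fix $p_0\in C_c^\infty$ with $\nabla p_0(0)\ne0$ and $\|p_0\|_\X\ll\mu$. Let $(y^N,p^N,v^N)$ be the solution with data $(N^{-1}\chi(N\cdot),p_0)$, and let $(0,p,v)$ be the solution with data $(0,p_0)$.

The functions $N^{-1}\chi(N\cdot)$ stay small in $\X$ and tend to $0$ in $\BB^{n-1}$. Lemma \ref{lemDarcy} therefore gives $(\nabla p^N,v^N)\to(\nabla p,v)$ in $L^1(L^\infty)$. Along a subsequence, $\nabla p^N(s)\to\nabla p(s)$ in $L^\infty$ for almost every $s$. By \eqref{slow}, the flows of $v^N$ are uniformly bi-Lipschitz, and they converge to the flow $X$ of $v$. Hence $\|\nabla y^N(s)\|_{L^\infty}\gtrsim\mu$, while the support of $y^N(s)$ shrinks to the point $X(s,0)$.

Since $v(0,0)\ne0$, for every $J$ we can choose $J$ such times $s_i$ with the points $X(s_i,0)$ distinct. Now $\varrho^N=1/k(y^N,p^N)$ and $\partial_yk(0,0)=1/\bar\rho_+-1/\bar\rho_-\ne0$. So for large $N$, each term of \eqref{BV} is at least $\kappa\mu-C\|p_0\|_\X\ge\kappa\mu/2$. This contradicts \eqref{BV} when $J$ is large.
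\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BN} M.~R. Baer and J.~W. Nunziato. A two-phase mixture theory for the deflagration-to-detonation transition (DDT) in reactive granular materials. \emph{Int. J. Multiphase Flow}, \textbf{12}, 861--889, 1986.

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin, and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BZ} K.~Beauchard and E.~Zuazua. Large time asymptotics for partially dissipative hyperbolic systems. \emph{Arch. Rational Mech. Anal.}, \textbf{199}, 177--227, 2011.

\bibitem{BH} D.~Bresch and M.~Hillairet. Note on the derivation of multi-component flow systems. \emph{Proc. Amer. Math. Soc.}, \textbf{143}, 3429--3443, 2015.

\bibitem{BCG1} C.~Burtea, T.~Crin-Barat, and P.~Gonin-Joubert. On the relaxation towards mechanical equilibrium for two-pressure compressible flows. arXiv:2602.01890, 2026.

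\bibitem{BCG2} C.~Burtea, T.~Crin-Barat, and P.~Gonin-Joubert. Pressure and temperature relaxation limit for a one-velocity Baer--Nunziato model. arXiv:2605.23693, 2026.

\bibitem{BCT} C.~Burtea, T.~Crin-Barat, and J.~Tan. Pressure-relaxation limit for a damped one-velocity Baer--Nunziato model to a Kapila model. \emph{Math. Models Methods Appl. Sci.}, \textbf{33}, 687--753, 2023.

\bibitem{CG} J.-F. Coulombel and T.~Goudon. The strong relaxation limit of the multidimensional isothermal Euler equations. \emph{Trans. Amer. Math. Soc.}, \textbf{359}, 637--648, 2007.

\bibitem{CD} T.~Crin-Barat and R.~Danchin. Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit. \emph{Math. Ann.}, \textbf{386}, 2159--2206, 2023.

\bibitem{CPSZ} T.~Crin-Barat, X.~Pan, L.-Y. Shou, and Q.~Zhu. Compressible Euler equations with time-dependent damping in the critical regularity setting: global well-posedness and strong relaxation limit. arXiv:2512.07516, 2025.

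\bibitem{CST} T.~Crin-Barat, L.-Y. Shou, and J.~Tan. Quantitative derivation of a two-phase porous media system from the one-velocity Baer--Nunziato and Kapila systems. \emph{Nonlinearity}, \textbf{37}, 075002, 2024. Statements are quoted from arXiv:2211.08781.

\bibitem{Dan} R.~Danchin. Partially dissipative systems in the critical regularity setting, and strong relaxation limit. \emph{EMS Surv. Math. Sci.}, DOI 10.4171/EMSS/55.

\bibitem{Kap} A.~Kapila, R.~Menikoff, J.~Bdzil, S.~Son, and D.~Stewart. Two-phase modeling of deflagration-to-detonation transition in granular materials: Reduced equations. \emph{Phys. Fluids}, \textbf{13}, 3002--3024, 2001.

\bibitem{Kato} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.}, \textbf{58}, 181--205, 1975.

\bibitem{Maj} A.~Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

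\bibitem{Mat} A.~Matsumura. Global existence and asymptotics of the solutions of the second-order quasilinear hyperbolic equations with the first-order dissipation. \emph{Publ. Res. Inst. Math. Sci.}, \textbf{13}, 349--379, 1977.

\bibitem{RS} T.~Runst and W.~Sickel. \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter, 1996.

\bibitem{XW} J.~Xu and Z.~Wang. Relaxation limit in Besov spaces for compressible Euler equations. \emph{J. Math. Pures Appl.}, \textbf{99}, 43--61, 2013.

\end{thebibliography}

\end{document}
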